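# Large sidelobes of Legendre sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every cyclic rotation of the Legendre sequence of prime length $p$ has peak sidelobe level at least $\frac{4}{\pi^2}\sqrt p\,(\log\log p-O(1))$. Hence no family of rotated Legendre sequences has peak sidelobe level $O(\sqrt p)$. For fixed $1/2<\theta<1$ we also determine the $\lfloor p^\theta\rfloor$-th largest sidelobe to within $O(\sqrt p)$, uniformly in the rotation. Its leading constant depends on the arithmetic nature of the rotation, and is smallest for a quarter turn.

## Introduction and statement of results

The aperiodic autocorrelations, or *sidelobes*, of a sequence $b_0,\dots,b_{n-1}\in\{\pm1\}$ are the sums $\sum_{j<n-u}b_jb_{j+u}$ with $1\le u<n$. Keeping them small is a classical problem of radar design. The two usual measures are their mean square, which defines the *merit factor*, and their largest absolute value, the *peak sidelobe level*. Moon and Moser [13] studied the latter for random sequences, and Schmidt [14] proved that it is typically $(1+o(1))\sqrt{2n\log n}$.

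Legendre sequences are among the most studied candidates for doing better. Let $p$ be an odd prime and $\chi$ the Legendre symbol modulo $p$. Put $\ell(x)=\chi(x)$ if $p\nmid x$, and $\ell(x)=1$ otherwise. For an integer $r$, the *rotation*, define
$$C(u)=\sum_{j=0}^{p-1-u}\ell(r+j)\ell(r+j+u),\qquad M(p,r)=\max_{1\le u<p}|C(u)|.$$
Høholdt and Jensen [5] proved that if $r/p\to\rho\in[-1/2,1/2]$, then
$$\frac{2}{p^2}\sum_{u=1}^{p-1}C(u)^2\longrightarrow \frac23-4|\rho|+8\rho^2. \tag{1}$$
Thus a quarter turn gives asymptotic merit factor $6$, against $1$ for random sequences. The formula (1) and Weil's bound (see Mauduit and Sárközy [11]) give
$$\sqrt p\ll M(p,r)\ll\sqrt p\log p. \tag{2}$$
Jedwab and Yoshida [6] investigated the growth of $M(p,r)$ numerically, and observed that its dependence on $r$ resembles that of (1). To our knowledge neither order of magnitude in (2) has been improved, and it was not known whether a good choice of primes and rotations can achieve $O(\sqrt p)$. We show that it cannot. Throughout, $\log_2 p=\log\log p$.

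**Theorem 1.** *For every odd prime $p$ and every integer $r$,*
$$M(p,r)\ge\frac4{\pi^2}\sqrt p\,\bigl(\log_2p-O(1)\bigr),$$
*with an absolute implied constant.*

This follows from an estimate for the frequency of large sidelobes. Let $\Phi^\pm(V)$ be the proportion of $u\in\{1,\dots,p-1\}$ with $\pm C(u)>V\sqrt p$, and put
$$A(\rho,y)=\frac4\pi\max_{0\le\xi\le1}\sum_{h\le y}\frac{|\cos(2\pi h\rho)\sin(\pi h\xi)|}{h}.$$
For $1\le y\le y'$ we clearly have
$$|A(\rho,y)-A(\rho',y)|\le 8y|\rho-\rho'|,\qquad 0\le A(\rho,y')-A(\rho,y)\ll1+\log(y'/y). \tag{3}$$

**Theorem 2.** *Let $0<\varepsilon<1/2$. There is a constant $B=B(\varepsilon)$ such that, for all odd primes $p$, all integers $r$ and all $B\le y\le(1/2-\varepsilon)\log p$,*
$$\Phi^\pm\bigl(A(r/p,y)+B\bigr)\le e^{-y}\le\Phi^\pm\bigl(A(r/p,y)-B\bigr).$$

Our next result describes how $A$ depends on the rotation.

**Theorem 3.** *Uniformly for real $\rho$ and $y\ge2$,*
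$$\frac4{\pi^2}\log y-O(1)\le A(\rho,y)\le\frac8{\pi^2}\log y+O(1).$$
*The lower bound is attained, up to $O(1)$, for $\rho\equiv\pm1/4\pmod 1$, and the upper bound for $\rho\equiv0,1/2 \pmod 1$. Moreover, for fixed $\rho$ and $y\to\infty$:*

*(i) if $\rho$ is rational and $\rho\not\equiv\pm1/4 \pmod 1$, then $A(\rho,y)\ge\left(\frac{2+2\sqrt2}{\pi^2}+o(1)\right)\log y$;*

*(ii) if $\rho$ is irrational, then $A(\rho,y)\sim\frac{16}{3\pi^2}\log y$.*

**Corollary 1.** *Fix $1/2<\theta<1$, and let $M_\theta(p,r)$ be the $\lfloor p^\theta\rfloor$-th largest of the numbers $|C(u)|$. Uniformly in $r$,*
$$M_\theta(p,r)=\sqrt p\,\bigl(A(r/p,\log p)+O_\theta(1)\bigr).$$
*In particular, if $\rho$ is fixed and $r=\rho p+O(p/\log p)$, then*
$$\frac{M_\theta(p,r)}{\sqrt p\,\log_2p}\longrightarrow\begin{cases}4/\pi^2&\text{if }\rho\equiv\pm1/4 \pmod 1,\\ 16/(3\pi^2)&\text{if }\rho\text{ is irrational},\\ 8/\pi^2&\text{if }\rho\equiv0,1/2 \pmod 1.\end{cases}$$

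*Remark 1.* By Theorem 3, the quarter turns are the only fixed rotations that minimize the leading constant, as they are in (1). This agrees with the observation in [6]. Unlike (1), however, the constant is discontinuous in $\rho$.

*Remark 2.* We expect the formula for $M_\theta(p,r)$ to hold for $M(p,r)$ itself, so that Theorem 1 would be sharp. We do not prove this. Our upper bounds allow $p^{1/2+\varepsilon}$ exceptional shifts $u$, and so they do not improve the upper bound in (2).

We also obtain the limiting distribution of the sidelobes. Let $X_1,X_2,\dots$ be independent random variables with the Sato–Tate law $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. Let $\boldsymbol\xi$ be uniform on $[0,1]$ and independent of them.

**Theorem 4.** *Suppose that $p\to\infty$ and $r/p\to\rho$. If $u$ is uniform on $\{1,\dots,p-1\}$, then $C(u)/\sqrt p$ converges, in distribution and with all moments, to*
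$$Y(\rho)=\frac2\pi\sum_{h\ge1}\frac{X_h}{h}\cos(2\pi h\rho)\sin(\pi h\boldsymbol\xi).$$

The second moment recovers (1).

The closest earlier work concerns maxima of exponential sums. Montgomery [12] obtained a lower bound of order $\sqrt p\log_2p$ for the maximum of the Fekete polynomial on the unit circle. Kowalski and Sawin [9] modelled partial Kloosterman sums by Fourier series with Sato–Tate coefficients. Lamzouri [10], Bonolis [2], and Autissier, Bonolis and Lamzouri [1] studied large values of partial sums of trace functions, maximized over the interval of summation.

Like these last four papers, we use the theorems of Deligne and Katz to compare moments with those of a random series. In our problem the interval cannot be chosen, since it is determined by $r$ and by the shift $u$ over which we average. This constraint produces the function $A$. For the lower bound we use a nonnegative weight, as in Soundararajan's resonance method [15]. The degrees of its factors vary with the frequency, which keeps the total loss bounded.

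## 1. Sidelobes and Kloosterman sums

Write $e(t)=e^{2\pi it}$ and $e_p(t)=e(t/p)$. Let $\bar a$ denote the inverse of $a$ modulo $p$. Put $\mathcal H=\{1,\dots,(p-1)/2\}$ and $\rho_0=(r-1/2)/p$. For $h\in\mathcal H$ and $1\le u<p$ define
$$K_h(u)=\frac1{\sqrt p}\sum_{t\in\mathbb F_p^\times}e_p\bigl(t+(\bar4hu)^2\,\bar t\,\bigr),$$
$$a_h=\frac{2\cos(2\pi h\rho_0)}{p\sin(\pi h/p)},\qquad s_h(u)=(-1)^{hu}\sin\frac{\pi hu}{p}.$$
The sum $K_h(u)$ is real, and $|K_h(u)|\le2$ by Weil's bound. Also
$$|a_h|\le\frac1h,\qquad a_h=\frac{2\cos(2\pi h\rho_0)}{\pi h}+O\Bigl(\frac h{p^2}\Bigr). \tag{1.1}$$

**Lemma 1.1.** *We have $C(u)=-\sqrt p\,Z(u)+O(1)$, where*
$$Z(u)=\sum_{h\in\mathcal H}a_hs_h(u)K_h(u).$$

*Proof.* Let $G(h)=\sum_{x\bmod p}\chi(x(x+u))e_p(hx)$, so that $G(0)=-1$. Replacing $\ell$ by $\chi$ changes at most two terms of $C(u)$. Passing to the complementary interval therefore gives
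$$C(u)=-\sum_{x=r-u}^{r-1}\chi(x(x+u))+O(1).$$
By Fourier inversion,
$$C(u)=-\frac1p\sum_{0<|h|<p/2}G(h)\,e\Bigl(-h\rho_0+\frac{hu}{2p}\Bigr)\frac{\sin(\pi hu/p)}{\sin(\pi h/p)}+O(1). \tag{1.2}$$

Put $a=\bar2u$. For each $v\in\mathbb F_p$, the equation $t+a^2\bar t=2v$ has $1+\chi(v^2-a^2)$ solutions $t\in\mathbb F_p^\times$. Hence, for $0<|h|<p/2$,
$$\begin{aligned}G(h)&=e_p(-ha)\sum_{v\bmod p}\chi(v^2-a^2)e_p(hv)\\&=e_p(-ha)\sum_{t\in\mathbb F_p^\times}e_p\bigl(\bar2h(t+a^2\bar t\,)\bigr)=e_p(-ha)\sqrt p\,K_{|h|}(u).\end{aligned}$$
Since $\bar2=(p+1)/2$, we have $e_p(-ha)=(-1)^{hu}e(-hu/(2p))$. Insert this in (1.2) and combine the terms $h$ and $-h$. ∎

We next show that the $K_h(u)$ behave like the independent variables $X_h$. Define polynomials $U_n$ by $U_n(2\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$. They are orthonormal for the Sato–Tate law. For a polynomial in the variables $(x_h)_{h\in\mathcal H}$, write
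$$P=\sum_{\mathbf n}c_{\mathbf n}\prod_hU_{n_h}(x_h),\qquad \|P\|=\sum_{\mathbf n}|c_{\mathbf n}|\prod_h(n_h+1).$$
The product $U_mU_n$ is a sum of polynomials $U_j$, and $U_n(2)=n+1$. Hence $\|PQ\|\le\|P\|\|Q\|$. Also $|P|\le\|P\|$ on $[-2,2]^{\mathcal H}$.

For a function $g(u)=\sum_{b\bmod p}\hat g(b)e_p(bu)$, put $\|g\|_*=\sum_b|\hat g(b)|$. This norm is also submultiplicative. We have $\|s_h\|_*=1$, because $s_h(u)=\sin(2\pi\bar2hu/p)$. Write $K(u)=(K_h(u))_{h\in\mathcal H}$ and $X=(X_h)_{h\in\mathcal H}$.

**Lemma 1.2.** *For every $g$ and $P$,*
$$\Bigl|\sum_{u=1}^{p-1}g(u)\bigl(P(K(u))-\mathbb E P(X)\bigr)\Bigr|\le\|g\|_*\,\|P\|\sqrt p.$$

*Proof.* By linearity we may assume that $g(u)=e_p(bu)$ and $P=\prod_hU_{n_h}(x_h)$ with $\mathbf n\ne0$. Then $\mathbb EP(X)=0$.

We use the following facts about the normalized Kloosterman sheaf of rank two (Katz [7, Chapters 4, 10 and 11]).

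- It is lisse on $\mathbb G_m$, pure of weight $0$, and tame at $0$.
- Its arithmetic and geometric monodromy groups are $SL_2$.
- On the wild inertia group at $\infty$, its pullback by $t\mapsto t^2$ is $\mathcal L_{e_p(2t)}\oplus\mathcal L_{e_p(-2t)}$, where $\mathcal L$ denotes an Artin–Schreier sheaf.

Let $\mathcal K_h$ be its pullback by $u\mapsto(\bar4hu)^2$, with the sign of the normalization chosen so that the trace function is $K_h$. Since $SL_2$ is connected, $\mathcal K_h$ still has geometric monodromy group $SL_2$.

The nontrivial characters of wild inertia at $\infty$ on $\operatorname{End}(\mathcal K_h)$ are $\mathcal L_{e_p(\pm hu)}$. Distinct $h,h'\in\mathcal H$ satisfy $h\not\equiv\pm h'\pmod p$. So $\mathcal K_h$ is not geometrically isomorphic to a rank one twist of the self-dual sheaf $\mathcal K_{h'}$. By the Goursat–Kolchin–Ribet criterion [8, Proposition 1.8.2], the geometric monodromy group of $\bigoplus_h\mathcal K_h$ is therefore the full product $\prod_hSL_2$.

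It follows that
$$\mathcal F=\mathcal L_{e_p(bu)}\otimes\bigotimes_h\operatorname{Sym}^{n_h}\mathcal K_h$$
is geometrically irreducible, of rank $\|P\|>1$. Its only nonzero compactly supported cohomology group on $\mathbb G_m$ is thus $H^1_c$. The sheaf is tame at $0$ and its breaks at $\infty$ are at most $1$. The Grothendieck–Ogg–Shafarevich formula gives
$$\dim H_c^1=\operatorname{Swan}_\infty(\mathcal F)\le\|P\|.$$
By Deligne's theorem [3], the eigenvalues of Frobenius on $H^1_c$ have modulus at most $\sqrt p$. The trace formula completes the proof. ∎

A general account of estimates of this kind is given by Fouvry, Kowalski and Michel [4].

## 2. Moments of the sidelobes: Proof of Theorem 4

Let $\mathbf u$ be uniform on $\{1,\dots,p-1\}$ and independent of $X$. For $\mathcal B\subset\mathcal H$ define
$$Z_{\mathcal B}(u)=\sum_{h\in\mathcal B}a_hs_h(u)K_h(u),\qquad Y_{\mathcal B}=\sum_{h\in\mathcal B}a_hs_h(\mathbf u)X_h,\qquad \sigma_i=\sum_{h\in\mathcal B}h^{-i}.$$

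**Proposition 2.1.** *For every positive integer $k$,*
$$\bigl|\mathbb E Z_{\mathcal B}(\mathbf u)^k-\mathbb EY_{\mathcal B}^k\bigr|\le\frac{2(2\sigma_1)^k}{\sqrt p}.$$
*If $k$ is even, then $\mathbb EY_{\mathcal B}^k\le(4k\sigma_2)^{k/2}$.*

*Proof.* Expand the $k$-th power. To each tuple $(h_1,\dots,h_k)$ apply Lemma 1.2 with $g=\prod_is_{h_i}$ and $P=\prod_ix_{h_i}$. Here $\|g\|_*\le1$ and $\|P\|\le2^k$, so the first bound follows from (1.1).

The variables $X_h$ are independent, symmetric and bounded by $2$. The second bound is therefore Khintchine's inequality, applied after conditioning on $\mathbf u$ and on all the $|X_h|$. ∎

*Proof of Theorem 4.* For $\mathcal B=\mathcal H$ we have $\sigma_1\le\log p$ and $\sigma_2\le2$. By Lemma 1.1 and Proposition 2.1, each fixed moment of $-C(\mathbf u)/\sqrt p$ differs from that of $Y_{\mathcal H}$ by $o(1)$.

By symmetry of the $X_h$, deleting the signs $(-1)^{h\mathbf u}$ does not change the law of $Y_{\mathcal H}$. Do so, and take $\mathbf u=\lceil(p-1)\boldsymbol\xi\rceil$. Then $Y_{\mathcal H}\to Y(\rho)$ in $L^2$, by (1.1), orthogonality and dominated convergence.

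The uniform bound $\mathbb EY_{\mathcal H}^k\le(8k)^{k/2}$ for even $k$ shows that all moments converge. It also shows that the law of $Y(\rho)$ is determined by its moments. Since this law is symmetric, the theorem follows. ∎

## 3. The frequency of large sidelobes: Proof of Theorem 2

Taking $B$ large forces both $y$ and $p$ to be large in terms of $\varepsilon$. By (3), we have $A(r/p,y)=A(\rho_0,y)+O(1)$ for $y\le\log p$. We begin with the upper bound.

**Proposition 3.1.** *Let $p$ be large in terms of $\varepsilon$, and let $1\le y\le(1/2-\varepsilon)\log p$. Then*
$$|Z(u)|\le A(\rho_0,y)+O_\varepsilon(1)$$
*for all but a proportion at most $e^{-y}$ of the shifts $u$.*

*Proof.* Choose an integer $J=J(\varepsilon)\ge2$ such that, for all $j\ge J$,
$$10j^2e^{-j/2}\le e^{-j/4},\qquad \frac{4\log(4j^2)}j\le\varepsilon.$$
By Weil's bound, (1.1) and (3), the terms with $h\le e^Jy$ contribute at most $A(\rho_0,y)+O_\varepsilon(1)$ to $|Z(u)|$, for every $u$.

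Split the remaining terms into the blocks
$$\mathcal B_j=\mathcal H\cap(e^jy,e^{j+1}y],\qquad J\le j\le\log p.$$
For $\mathcal B_j$ we have $\sigma_1\le2$ and $\sigma_2\le2e^{-j}/y$. Let $k$ be the least even integer with $k\ge4y/j+4$. Then $k\le4y/j+6\le10y$, and so $(4k\sigma_2)^{1/2}\le10e^{-j/2}$. Proposition 2.1 and Markov's inequality give
$$\begin{aligned}\operatorname{Prob}\bigl(|Z_{\mathcal B_j}(\mathbf u)|>j^{-2}\bigr)&\le(10j^2e^{-j/2})^k+\frac{2(4j^2)^k}{\sqrt p}\\&\le e^{-y-j}+\frac{2(4j^2)^6e^{\varepsilon y}}{\sqrt p}.\end{aligned}$$
The sum of these bounds over $j$ is at most
$$\tfrac12e^{-y}+O\bigl((\log p)^{13}e^{\varepsilon y}p^{-1/2}\bigr).$$
This is at most $e^{-y}$, because $(1+\varepsilon)y\le(1/2-\varepsilon/2)\log p$. For every remaining shift, the blocks contribute at most $\sum_jj^{-2}\ll1$. ∎

For the lower bound we use classical extremal polynomials, which move the Sato–Tate law towards an endpoint.

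**Lemma 3.2.** *For each $n\ge1$ there is a real polynomial $Q_n$ in one variable with*
$$\mathbb EQ_n(X_1)^2=1,\qquad\mathbb E\bigl(X_1Q_n(X_1)^2\bigr)=2\cos\frac\pi{n+2},\qquad\|Q_n\|\le(n+1)^2.$$

*Proof.* Take $Q_n=\sum_{i=0}^nv_iU_i$, where
$$v_i=\sqrt{\frac2{n+2}}\,\sin\frac{(i+1)\pi}{n+2}.$$
Then $\sum_{i=0}^nv_i^2=1$, $v_{-1}=v_{n+1}=0$, and $v_{i-1}+v_{i+1}=2v_i\cos\frac\pi{n+2}$. The two identities follow from orthonormality and the recurrence $xU_i=U_{i+1}+U_{i-1}$. The bound for the norm follows from $|v_i|\le1$. ∎

**Proposition 3.3.** *Let $p$ be large, $2\le z\le(\log p)/20$ and $\delta\in\{\pm1\}$. Then*
$$\delta Z(u)\ge A(\rho_0,z)-O(1)$$
*for a proportion at least $e^{-10z}$ of the shifts $u$. The implied constant is absolute.*

*Proof.* Let $\xi$ attain the maximum defining $A(\rho_0,z)$. Let $I$ be the set of even $u\in[1,p-1]$ with $|u/p-\xi|\le1/z$. This is an arithmetic progression with $|I|\ge p/(4z)$, and summing geometric series gives $\|1_I\|_*\ll\log p$. For $u\in I$ we have
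$$s_h(u)=\sin(\pi h\xi)+O(h/z). \tag{3.1}$$

For $h\le z$, choose $\eta_h\in\{\pm1\}$ so that $\delta\eta_ha_h\sin(\pi h\xi)\ge0$. Put
$$n_h=\bigl\lceil\sqrt{z/h}\,\bigr\rceil,\qquad W(x)=\prod_{h\le z}Q_{n_h}(\eta_hx_h)^2.$$
Since $n_h+1\le3\sqrt{z/h}$ and $\prod_{h\le z}(z/h)\le e^z$, we have
$$\|W\|\le\prod_{h\le z}(n_h+1)^4\le(81e^2)^z\le e^{7z}. \tag{3.2}$$

By Lemma 3.2, $W(X)$ is a probability density. Under the resulting measure the $X_h$ remain independent, with variances at most $4$. Their means are
$$m_h=\begin{cases}2\eta_h\cos\dfrac{\pi}{n_h+2}=2\eta_h+O(h/z)&\text{if }h\le z,\\[4pt] 0&\text{if }h>z.\end{cases}$$
By (1.1) and (3.1), every $u\in I$ satisfies
$$\delta\sum_ha_hs_h(u)m_h=\sum_{h\le z}\Bigl(2|a_h\sin(\pi h\xi)|+O\Bigl(\frac1z\Bigr)\Bigr)=A(\rho_0,z)+O(1). \tag{3.3}$$

It remains to control
$$D(u)=\sum_{h\in\mathcal H}a_hs_h(u)\bigl(K_h(u)-m_h\bigr).$$
Apply Lemma 1.2 first with $g=1_I$ and $P=W$. Then apply it with $g=1_Is_hs_{h'}$ and $P=W\cdot(x_h-m_h)(x_{h'}-m_{h'})$, whose expectation vanishes unless $h=h'$. Using (3.2) and $4\sum_hh^{-2}<7$, we obtain
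$$\sum_{u\in I}W(K(u))=|I|+O\bigl(e^{7z}\sqrt p\log p\bigr),$$
$$\sum_{u\in I}W(K(u))D(u)^2\le7|I|+O\bigl(e^{7z}\sqrt p\,(\log p)^3\bigr).$$
Both error terms are $o(|I|)$, since $e^{7z}\le p^{7/20}$.

Hence the shifts $u\in I$ with $|D(u)|\le4$ carry total weight at least $(1-7/16-o(1))|I|\ge|I|/2$. Each has weight at most $e^{7z}$, so their number is at least
$$\frac{pe^{-7z}}{8z}\ge pe^{-10z}.$$
By (3.3), all of them satisfy the required inequality. ∎

*Proof of Theorem 2.* The upper bound follows from Lemma 1.1 and Proposition 3.1. For the lower bound, apply Proposition 3.3 with $z=y/10$ and each choice of $\delta$. By (3), $A(\rho_0,y/10)=A(r/p,y)+O(1)$, and Lemma 1.1 completes the proof. ∎

## 4. Dependence on the rotation: Proof of Theorems 1 and 3

We use the absolutely convergent expansions
$$|\sin\pi t|=\sum_{n\in\mathbb Z}c_ne(nt),\qquad|\cos\pi t|=\sum_{n\in\mathbb Z}(-1)^nc_ne(nt),\qquad c_n=\frac2{\pi(1-4n^2)}.$$
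Note that $c_n<0$ for $n\ne0$. Let $\langle\alpha\rangle$ be the distance from $\alpha$ to the nearest integer. Splitting the sum at $h=1/\langle\alpha\rangle$ and using partial summation gives, uniformly in $\alpha$,
$$L(\alpha):=\sum_{h\le y}\frac{\cos(2\pi h\alpha)}h=\log\min\Bigl(y,\frac1{\langle\alpha\rangle}\Bigr)+O(1). \tag{4.1}$$
In particular, $L(\alpha)$ is bounded below by an absolute constant.

*Proof of Theorem 3.* By (4.1) and the signs of the $c_n$,
$$\sum_{h\le y}\frac{|\sin\pi h\xi|}h=\sum_nc_nL(n\xi)\le\frac2\pi\log y+O(1).$$
This proves the general upper bound. If $\rho\equiv\pm1/4\pmod 1$, only even $h$ contribute to $A$, and the same estimate gives $A(\rho,y)\le\frac4{\pi^2}\log y+O(1)$.

Replacing the maximum over $\xi$ by the average gives
$$A(\rho,y)\ge\frac8{\pi^2}\sum_{h\le y}\frac{|\cos2\pi h\rho|}h. \tag{4.2}$$
This settles the case $\rho\equiv0,1/2\pmod 1$. The general lower bound follows from (4.1), (4.2) and the inequality $|\cos t|\ge(1+\cos2t)/2$.

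(i) Write $2\rho=a/b$ in lowest terms, so that $b\ne2$. The mean of $|\cos2\pi h\rho|$ over a period is
$$\sum_{b\mid n}(-1)^nc_n=\frac2\pi\Bigl(1-2\sum_{j\ge1}\frac{(-1)^{jb}}{4j^2b^2-1}\Bigr).$$
For odd $b$ this exceeds $2/\pi$. For even $b$ it increases with $b$, and at $b=4$ it equals $(1+\sqrt2)/4<2/\pi$. So the mean is at least $(1+\sqrt2)/4$ in every case, and (4.2) gives (i).

(ii) Take $\xi\equiv4\rho\pmod1$. Since $2h\rho$ is equidistributed modulo $1$ and
$$\int_0^1|\cos(\pi t)\sin(2\pi t)|\,dt=\frac4{3\pi}, \tag{4.3}$$
we get $A(\rho,y)\ge\bigl(\frac{16}{3\pi^2}+o(1)\bigr)\log y$.

For the upper bound, fix a large integer $R$. Given $\xi$ and $t\geq 1$, let $\Lambda_t$ be the set of integer pairs $(m,n)$ with $|m|,|n|\le R$ and $\langle2m\rho+n\xi\rangle\le1/t$. By the Fourier expansions and (4.1),
$$\sum_{h\le y}\frac{|\cos(2\pi h\rho)\sin(\pi h\xi)|}h=\int_1^y\sum_{(m,n)\in\Lambda_t}(-1)^mc_mc_n\,\frac{dt}t+O\Bigl(1+\frac{\log y}R\Bigr). \tag{4.4}$$

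If $(m,n)$ and $(m',n')$ lie in $\Lambda_t$, then $\langle2(mn'-m'n)\rho\rangle\le2R/t$. Since $\rho$ is irrational, there is a number $t_0=t_0(\rho,R)$, independent of $\xi$, such that for $t\ge t_0$ the set $\Lambda_t$ lies on a line through the origin and contains no point $(m,0)$ with $m\ne0$.

For such $t$, a nonzero point of $\Lambda_t$ contributes positively only if $m$ is even and $mn\ne0$. All these points are multiples of a single vector $(m_1,n_1)$ with $|m_1|\ge2$ and $|n_1|\ge1$. As $|c_n|$ decreases with $|n|$, the sum inside the integral is at most
$$c_0^2+2\sum_{j\ge1}c_{2j}c_j=\frac4{3\pi},$$
where the equality is Parseval's identity applied to (4.3). Therefore (4.4) gives
$$A(\rho,y)\le\Bigl(\frac{16}{3\pi^2}+O\Bigl(\frac1R\Bigr)\Bigr)\log y+O_{\rho,R}(1).$$
Letting $y\to\infty$ and then $R\to\infty$ proves (ii). ∎

*Proof of Theorem 1.* We may assume that $p$ is large. Theorem 2 with $\varepsilon=1/4$ and $y=(\log p)/4$ gives a shift $u$ with $C(u)>\sqrt p\,(A(r/p,y)-O(1))$. Now apply the uniform lower bound of Theorem 3. ∎

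*Proof of Corollary 1.* Choose $1/2<\theta_1<\theta<\theta_2<1$, and apply Theorem 2 with $y=(1-\theta_i)\log p$ for $i=1,2$. In both cases $A(r/p,y)=A(r/p,\log p)+O_\theta(1)$, by (3).

Thus, for a suitable constant $B'=B'(\theta)$, at most $2p^{\theta_1}$ of the numbers $|C(u)|/\sqrt p$ exceed $A(r/p,\log p)+B'$. At least $p^{\theta_2}/2$ of them exceed $A(r/p,\log p)-B'$. This proves the first assertion. The second follows from (3) and Theorem 3. ∎
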